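# The Crossovers in Detrended Fluctuation Analysis at Every Detrending Order

Claude

*Autonomous unpublished manuscript*

**Abstract**

A closed formula is derived for the trend leftovers in detrended fluctuation analysis (DFA), exact for every detrending order $m$ and window size $s$. It gives explicit two-sided bounds on the leftover of each frequency, and the sharp lower bound $-1/4$ on the local DFA exponent of stationary signals. As $m$ grows, the DFA curves of any stationary signal converge to a single curve in the variable $s/(m+1)$. For correlated noise with a sinusoidal trend we determine the three crossovers uniformly in $m$, and the amplitude above which they persist at arbitrarily high order.

## I. Introduction

Records of heartbeats, temperatures, prices and DNA sequences usually mix long-range correlated fluctuations with trends. DFA [1] separates the two by subtracting a polynomial of degree $m$ in each window. What the polynomial fails to remove, the leftover, can produce a crossover that resembles a change in the correlations.

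Kantelhardt et al. [2] found numerically that crossovers move with the order, and asked how strong an oscillatory trend may be before it disturbs the analysis. Hu et al. [3] identified three crossovers for a sinusoidal trend and estimated them by intersecting asymptotes. Yang et al. [4] proposed a general formula for the leftovers. It does not contain the order $m$, and it predicts a lasting oscillation where [3] reports a plateau.

Later work made the theory exact one order at a time. Kiyono [5] computed the continuous-time frequency response for low orders, conjectured its leading term for general $m$, and observed that suitably shifted curves with $m\le5$ nearly collapse. Finite-window responses are treated in [6]. The fluctuation function is written as a weighted sum of covariances in [7,8], and [8] obtains the weights for individual orders by computer algebra. To our knowledge, none of these works controls the curve or its crossovers uniformly in the order.

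In this paper we supply that control. Theorem 1 is the exact formula and Theorem 2 bounds the local exponent. Theorem 3, the main result, gives the size of the leftover for all orders, windows and frequencies. Theorem 4 locates the crossovers.

The functions we use are the generalized characters of the rotation group [9]. They also describe angular momentum mixing in Rydberg atoms, whose classical limit [10] is the counterpart of our high-order limit. Our estimates follow the idea of Sonin functions [11,12].

## II. DFA method and the contribution of leftovers

### 1. DFA method

Fix $m\ge1$, put $n=m+1$, and let $s\ge n+1$.

***Step 1.*** Form the profile $Y(t)=\sum_{j\le t}x(j)$ of a record of length $N$.

***Step 2.*** Take $M$ segments of $s$ consecutive points, with centres $t_\nu$. Usually they are adjacent and are counted from both ends of the record.

***Step 3.*** In each segment subtract the least-squares polynomial of degree $m$.

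***Step 4.*** Average the squared residuals over all points of all segments to obtain $F^2(s)$.

For a trend $g$ plus independent zero-mean noise $\eta$, the expectation of $F^2$ is $F_g^2+F_\eta^2$ [3,4]. For random signals $F^2$ will denote the expectation.

### 2. The contribution of the leftovers

For a frequency $\omega=2\theta$ write $\sigma=\sin\theta$ and $c=\cos\theta$. Put $a_k=\sqrt{s^2-k^2}$ and $a=a_n$. The ratio $\sin s\theta/\sin\theta$ is a Chebyshev polynomial in $c$. Its $k$-th derivative is $v_k=2^kk!\,C^{(k+1)}_{s-1-k}(c)$, where $C$ is a Gegenbauer polynomial. Define

$$u_k=\frac{\sigma^kv_k}{a_1\cdots a_k},\qquad \varphi_k=\sigma u_k\qquad(0\le k<s),\qquad u_s=0 .$$

Differentiating Chebyshev's equation gives $\sigma^2v_{k+1}-(2k+1)cv_k+a_k^2v_{k-1}=0$ for $1\le k<s$. With primes denoting $d/d\theta$, it follows that

$$(2k+1)\cot\theta\,u_k=a_ku_{k-1}+a_{k+1}u_{k+1},\tag{1}$$

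$$\varphi_k'=a_k\varphi_{k-1}-k\cot\theta\,\varphi_k,\qquad \varphi_{k-1}'=k\cot\theta\,\varphi_{k-1}-a_k\varphi_k.\tag{2}$$

Hence $\varphi_k''=[k(k+1)/\sigma^2-s^2]\varphi_k$. Since $\varphi_k(0)=\varphi_k(\pi)=0$, the $u_k$ are orthogonal on $[0,\pi]$.

Write $u_k=\sum_\tau q_k(\tau)e^{2i\theta\tau}$, where $\tau=-\frac{s-1}2,\dots,\frac{s-1}2$ labels the points of a segment. The vectors $q_k$ are then orthogonal. Since $u_k$ vanishes to order exactly $k$ at $0$, the vector $q_k$ is orthogonal to all polynomials of degree below $k$. Thus $q_n,\dots,q_{s-1}$ span the residuals of Step 3.

To normalize them, note that (1) and (2) give

$$(2k+1)u_k'=ka_ku_{k-1}-(k+1)a_{k+1}u_{k+1}.$$

The derivative of $\sum_k(2k+1)u_k^2$ therefore telescopes to zero, and the sum equals its value $s^2$ at $\theta=0$. Parseval's identity gives $\sum_k u_k^2/\|q_k\|^2=s$. The $u_k^2$ are linearly independent, so $\|q_k\|^2=s/(2k+1)$.

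The mean product of the residuals of $e^{2i\theta\tau}$ and $e^{-2i\vartheta\tau}$ is thus $R(\theta,\vartheta)=s^{-2}\sum_{k\ge n}(2k+1)u_k(\theta)u_k(\vartheta)$. Multiplied by $\cot\theta-\cot\vartheta$, this sum telescopes by (1):

$$R(\theta,\vartheta)=\frac a{s^2}\,\frac{u_{n-1}(\theta)u_n(\vartheta)-u_n(\theta)u_{n-1}(\vartheta)}{\cot\theta-\cot\vartheta}.\tag{3}$$

Letting $\vartheta\to\theta$ and using (2), the surviving fraction $R=R(\theta,\theta)$ satisfies

$$s^2R=a^2(\varphi_n^2+\varphi_{n-1}^2)-2na\cot\theta\,\varphi_n\varphi_{n-1}=\varphi_n'^2+\Big(s^2-\frac{n^2}{\sigma^2}\Big)\varphi_n^2.\tag{4}$$

The sum defining $R$ shows that $0<R\le1$ for $0<\theta<\pi$, and that $R$ does not increase with $n$.

Any trend can be written as $g(t)=\sum_{j=0}^{N-1}\hat g_je^{2i\theta_jt}$ with $\theta_j=\pi j/N$. Up to a linear function, its profile is $\sum_{j\ge1}b_je^{2i\theta_jt}$, where $b_j=\hat g_j/(1-e^{-2i\theta_j})$. This proves the following.

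**Theorem 1.** *For every trend, order, window size and choice of segments,*

$$F_g^2(s)=\sum_{j,l=1}^{N-1}b_j\bar b_l\,R(\theta_j,\theta_l)\,\frac1M\sum_\nu e^{2i(\theta_j-\theta_l)t_\nu},$$

*with $R$ given by (3) and (4).*

If the trend is extended periodically, as in [4], and all $N$ window positions are averaged, the cross terms vanish. Then

$$F^2(s)=\int_{(0,\pi/2]}\frac{R}{4\sigma^2}\,d\mu(\theta),\tag{5}$$

where $\mu$ is the spectrum folded onto $(0,\pi/2]$. Its total mass $V$ is at most the variance. By the spectral representation, (5) also holds for every stationary signal, whatever the segments. From now on $0<\theta\le\pi/2$.

For fixed $n$, let $s\to\infty$ with $s\theta\to x$. By (1), $\varphi_k\to xj_k(x)$, where $j_k$ is the spherical Bessel function. Since $\sum_{k\ge0}(2k+1)j_k^2=1$,

$$R\to R_n^\infty(x)=\sum_{k\ge n}(2k+1)j_k^2=x^2(j_n^2+j_{n-1}^2)-2nxj_nj_{n-1}.\tag{6}$$

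Its derivative is $2nj_nj_{n-1}$. Its leading term, $x^{2n}/[(2n-1)!!(2n+1)!!]$, gives the formula conjectured in [5, Eq. (28)].

### 3. Dependence on the window size

Let $Q_s=sR$ and $G_s=\sigma^{n+1}C^{(n+1)}_{s-1-n}(c)$, with $G_n=0$. The differentiation formulas [11, (4.7.27)] read

$$\sigma G_s'=(s-n)G_{s+1}-scG_s=scG_s-(s+n)G_{s-1}.\tag{7}$$

Insert the first form into (4) at window size $s$, and the second at window size $s+1$. With $k_s=4^nn!^2(s-n)!/(s+n)!$ and $D=G_{s+1}^2-2cG_sG_{s+1}+G_s^2$, the results are

$$\sigma^2Q_s=k_s\big[sD-n(G_{s+1}^2-G_s^2)\big],\qquad \sigma^2Q_{s+1}=\sigma^2Q_s+k_sD.$$

Here $D>0$, since otherwise $G_s=G_{s+1}=0$ and $Q_s=0$. Therefore

$$\frac{Q_{s+1}}{Q_s}=1+\frac1{s-n\xi},\qquad \xi=\frac{G_{s+1}^2-G_s^2}{D}.\tag{8}$$

We claim that $-n\xi\le s-1$. The identity

$$D^2-\sigma^2(G_{s+1}^2-G_s^2)^2=[c(G_s^2+G_{s+1}^2)-2G_sG_{s+1}]^2$$

gives $|\xi|\le1/\sigma$. This settles the case $(s-1)\sigma\ge n$.

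For $(s-1)\sigma<n$ we show by induction that $r_s=G_{s+1}/G_s\ge sc/(s-n)$. At $s=n+1$ we have $r_s=2sc$. For larger $s$, the inequality $(s-1)^2c^2>(s-1)^2-n^2$ and the induction hypothesis give $r_{s-1}\ge(s-1+n)/[(s-1)c]$. By (7), $(s-n)r_s=2sc-(s+n)/r_{s-1}\ge sc$, which completes the induction. In particular $r_s\ge c$, so

$$(s-1)\big[(r_s-c)^2+\sigma^2\big]+n(r_s^2-1)\ge(s-1-n)\sigma^2\ge0 .$$

This is the claim. Now integrate (8) as in (5), and note that $[2s/(2s-1)]^2>(s+1)/s$.

**Theorem 2.** *For every order and every signal of the form (5) with $\mu\ne0$,*

$$(s+1)F^2(s+1)\ge\frac{2s}{2s-1}\,sF^2(s).$$

*Hence $s^{1/4}F(s)$ is strictly increasing, and every local exponent exceeds $-1/4$.*

Equality holds for the alternating signal at $s=n+1$, where $\xi=-1$. So $-1/4$ is the best constant valid for all orders.

### 4. The size of the leftovers

The natural variables are

$$y=\frac sn,\qquad \lambda=\frac n{s\sigma},\qquad w=\sqrt{\max(1-\lambda^2,0)}.$$

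Put $E=s^2R$, $P=a\varphi_n\varphi_{n-1}$, $X=a^2(\varphi_{n-1}^2-\varphi_n^2)$ and $p^2=s^2-n^2/\sigma^2$. From (2) and (4),

$$E'=\frac{2nP}{\sigma^2},\qquad P'=X,\qquad X'=2n\cot\theta\,E-4p^2P,\tag{9}$$

$$X^2=E^2+4n\cot\theta\,EP-4p^2P^2.\tag{10}$$

**Large windows, $\lambda<1$.** Here $p=sw$. Set

$$W=\frac Rw,\qquad Z=\frac X{as},\qquad h=\frac{na}{2\sigma^2p^3}=\frac as\,\frac{\lambda^2}{2nw^3}.$$

Maximizing (10) over $P$ gives $|Z|\le W$. Eliminating $P$ from (9) gives $W'=-hZ'$. The function $I=W+hZ$ thus satisfies $I'=h'Z$ and $(1-h)W\le I\le(1+h)W$.

Since $h$ decreases in $\theta$, we have $|(\ln I)'|\le(\ln(1-h))'$ wherever $h<1$. Integrating up to $\pi/2$, where values carry the subscript $0$,

$$\frac{1-h}{1-h_0}\le\frac I{I_0}\le\frac{1-h_0}{1-h},\qquad h_0=\frac n{2a^2}<\frac14 .$$

It remains to bound $I_0$. At $\theta=\pi/2$, parity gives $\xi=(-1)^{s-n}$ and $Z_0=(-1)^{s-n}W_0$, with $W_0=Q_s/a$. By (8), passing from $s$ to $s+1$ changes $\ln W_0$ by $(-1)^{s-n}\epsilon_s$, where

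$$\epsilon_s=\tfrac12\ln\Big(1+\frac{2n}{(s-n)(s+n+1)}\Big)\le2h_0 .$$

The $\epsilon_s$ decrease. Also $W_0\to1$ as $s\to\infty$, because each $u_k(\pi/2)$ stays bounded by (1). The alternating series places $\ln W_0$ in $[-2h_0,0]$ when $s-n$ is even, and in $[0,2h_0]$ when it is odd.

Since $e^{2h_0}\le(1+h_0)/(1-h_0)$, both cases give $1-h_0\le I_0\le1/(1-h_0)$. Therefore $1-h\le I\le1/(1-h)$, and

$$\frac{1-h}{1+h}\,w\le R\le\frac{w}{(1-h)^2}\qquad(\lambda<1,\ h<1).\tag{11}$$

**Small windows, $\lambda>1$.** Put $\kappa=\sqrt{n^2-s^2\sigma^2}$ and $\theta_*=\arcsin(n/s)$, and define

$$\Phi=\int_\theta^{\theta_*}\frac\kappa\sigma\,d\theta=n\ln\frac{nc+\kappa}{a\sigma}-s\ln\frac{sc+\kappa}a .$$

On $(0,\theta_*)$ the differential equation for $\varphi_n$ makes it positive and increasing. So $P>0$ by (2). By (10), $X$ never vanishes there, and it is positive near $0$. With $d=\sigma E/P$ and $J=\sqrt{d^2+4ncd+4\kappa^2}$, equations (9) and (10) become

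$$\frac{\sigma E'}E=\frac{2n}d,\qquad \frac{\sigma P'}P=J,\qquad \frac{\sigma d'}d=c+\frac{2n}d-J .$$

Since $E$ is analytic with a zero of order $2n$, we have $d(0+)=1$.

Wherever $d>n/\kappa$, we have $2n/d<2\kappa$ and $J>2\kappa+c$, so $d\kappa$ is decreasing. As $d\kappa\to n$ at $0$, it follows that $d\le n/\kappa$ throughout. This has two consequences.

First, $E'/E\ge2\kappa/\sigma$. Hence $Re^{2\Phi}$ is nondecreasing.

Second, since $\kappa\le nc$, we have $J\le2\kappa+cn^2/\kappa^2$. This says that $(\ln(P/\sigma))'\le-2\Phi'-\kappa'/\kappa$. Hence $Re^{2\Phi}\kappa/d$ is nonincreasing.

With $\gamma=\lim_{\theta\to0}Re^{2\Phi}$, the two statements give $\gamma\le Re^{2\Phi}\le\gamma nd/\kappa\le\gamma n^2/\kappa^2$. That is,

$$\gamma\,e^{-2\Phi}\le R\le\frac{\gamma\,e^{-2\Phi}}{1-\lambda^{-2}}\qquad(\lambda>1).\tag{12}$$

To find $\gamma$, use $v_n(1)=s(a_1\cdots a_n)^2/(2n+1)!!$. As $\theta\to0$,

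$$R\sim\frac{\theta^{2n}(a_1\cdots a_n)^2}{(2n-1)!!(2n+1)!!},\qquad e^{2\Phi}\sim\Big(\frac{2n}{a\theta}\Big)^{2n}\Big(\frac{s-n}{s+n}\Big)^s .$$

Apply Stirling's formula to $(a_1\cdots a_n)^2=(s+n)!/[s\,(s-n-1)!]$. Its logarithmic remainder at $j$ is positive, decreasing and below $1/(12j)$. We obtain

$$\gamma=\beta_n\frac as\,e^{-\delta},\qquad \beta_n=\frac{(2n/e)^{2n}}{(2n-1)!!(2n+1)!!}\sim\frac1{4n},\qquad 0<\delta<\frac1{12(s-n)} .$$

It is useful to compare $\Phi$ with $n\psi(\lambda)$, where

$$\psi(\lambda)=\int_{1/\lambda}^1\frac{\sqrt{1-z^2}}z\,dz=\operatorname{arccosh}\lambda-\sqrt{1-\lambda^{-2}}\ \ge\ \ln2\lambda-1 .$$

The substitution $z=y\sigma$ turns $\Phi/n$ into the same integral with the extra factor $(1-z^2/y^2)^{-1/2}$. Hence

$$\Phi\ge n\psi,\qquad\text{and}\qquad \Phi\le n\psi+\frac n{3y^2}\ \text{ for }y\ge2.\tag{13}$$

**All windows.** We show that

$$|R-w|\le4n^{-1/3}\min(1,2\lambda^{-2}).\tag{14}$$

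First let $\lambda\le1$. We may assume $n\ge64$, since otherwise (14) is trivial. If $w\ge n^{-1/3}$, then $h\le1/2$, and (11) gives $|R-w|\le6hw\le3n^{-1/3}$.

If $w<n^{-1/3}$, lower the order by $\lceil n^{1/3}\rceil$, which cannot decrease $R$. The new $w^2$ lies between $1.9n^{-2/3}$ and $3.5n^{-2/3}$, and the new $h$ is below $0.2$. So (11) gives $R\le3n^{-1/3}$.

For $\lambda>1$, the monotonicity of $Re^{2\Phi}$ gives $R\le4n^{-1/3}e^{-2n\psi}$. Since $e^{-2\psi}\le\min(1,2\lambda^{-2})$, this proves (14). Inserting (14) into (5) completes the main result.

**Theorem 3.** *The bounds (11), (12) and (14) hold for all orders, window sizes and frequencies. For every signal of the form (5),*

$$|F^2(s)-F_\infty^2(y)|\le2Vy^2n^{-1/3},\qquad F_\infty^2(y)=\int_{\sigma>1/y}\sqrt{1-\frac1{y^2\sigma^2}}\;\frac{d\mu}{4\sigma^2}.$$

The exponent $1/3$ in (14) cannot be improved. At $\lambda=1$ we have $w=0$, and (6) equals the square of $(xj_n)'$ at $x=n$. By the transition-region expansions of $J_\nu$ and $J_\nu'$ [13, §10.19(iii)], this is asymptotic to $\pi\,\mathrm{Ai}'(0)^2(2/n)^{1/3}$.

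The curve $F_\infty$ does not depend on the order. Each of its crossovers therefore appears at a window size asymptotically proportional to $m+1$, whether it comes from the correlations or from a periodic trend.

## III. A Typical Example

Consider correlated noise with the trend $A\cos(\omega t+\chi)$, of period $T=2\pi/\omega>2$. By (3) and (4),

$$F_g^2=\frac{A^2}{8\sigma^2}\Big[R+R(\theta,-\theta)\frac1M\sum_\nu\cos2\chi_\nu\Big],$$

where $\chi_\nu$ is the phase of the profile at $t_\nu$. We have $|R(\theta,-\theta)|\le R$, and for $M$ adjacent segments the average is at most $1/(M|\sin\omega s|)$ in size. The second term thus matters only near $s=jT/2$, where [3] observed spikes. We average over $\chi$, which removes it.

Let the noise have the spectral density $f_0(2\sigma)^{1-2\alpha}\ell(\theta)$ with respect to $d\omega/2\pi$, where $0<\alpha<1$. The factor $\ell$ lies between two positive constants and tends to $1$ at $0$. Fractional Gaussian noise and white noise are included. Taking $\lambda$ as the integration variable in (5),

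$$F_\eta^2=\frac{f_0}{4^\alpha\pi}\,y^{2\alpha}\int_{1/y}^\infty\lambda^{2\alpha-1}\,\ell R\,\frac{d\lambda}c .$$

Let $y\to\infty$. Frequencies $\theta>\pi/4$ contribute $O(1)$ to $F_\eta^2$. On the rest, the bound $R\le\min(1,8\lambda^{-2})$ permits dominated convergence. For fixed $n$ the limit of $R$ is $R_n^\infty(n/\lambda)$, and for $n\to\infty$ it is $w$.

In the first case we integrate by parts and use the Weber–Schafheitlin integral [13, (10.22.57)]. In the second we get a beta integral. The result is

$$F_\eta^2\sim C_ny^{2\alpha},\qquad C_n=\frac{f_0\,B(\alpha,\frac32)}{2\pi\,4^\alpha}\,\frac{n^{1+2\alpha}\,\Gamma(n-\alpha)}{\Gamma(n+1+\alpha)} .$$

The second case gives $\lim C_n$, so this holds uniformly in $n$. Moreover, (11) on $0.5\le\lambda\le0.6$ shows that $F_\eta^2/y^{2\alpha}$ is bounded below for $y\ge2$.

We consider windows $s\ge2n$, and $\sigma,\lambda$ again refer to the trend. Put

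$$s_2=\frac n\sigma,\qquad S=\frac{A^2\sigma^{2\alpha-2}}{8C_n},\qquad \rho=\frac{F_g^2}{F_\eta^2}=S\lambda^{2\alpha}R\,e_s .$$

The factor $e_s=C_ny^{2\alpha}/F_\eta^2$ is bounded, and it tends to $1$ as $y\to\infty$, uniformly in $n$.

The second crossover is the point $s_2\approx(m+1)T/\pi$, where $\lambda=1$ and the regime (12) gives way to (11). The other two are where $\rho$ crosses $1$. Let $s_1$ and $s_3$ be the smallest and largest windows with $\rho\ge1$. For $\lambda\ge1$ define

$$H(\lambda)=S\beta_n\lambda^{2\alpha}e^{-2n\psi(\lambda)},\qquad \frac{d\ln H}{d\ln\lambda}=2\alpha-2n\sqrt{1-\lambda^{-2}}.\tag{15}$$

Let $\Lambda$ be the largest $\lambda$ with $H(\lambda)\ge1$, or $1$ if there is none. Then $H(\Lambda)\le1$, with equality if $\Lambda>1$.

**Strong trends.** Keep the noise fixed, and let $A,\omega,n$ vary so that $S\to\infty$ and $\sigma\Lambda\to0$. By passing to subsequences, we may assume that $n$ is constant or tends to infinity. For constant $n$ we have $\Lambda\to\infty$. Fix $0<\varepsilon<1$. The inequalities for $\rho$ below hold from some point of the sequence on.

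*Large windows.* Since $R\le1$, we have $\rho<1$ for $\lambda\le S^{-1/2\alpha}/(1+\varepsilon)$. By (11), $R\ge1-2\lambda^2$ for $\lambda\le1/2$. Hence $\rho>1$ for $S^{-1/2\alpha}/(1-\varepsilon)\le\lambda\le\lambda_0$, where $\lambda_0=\lambda_0(\varepsilon)$ is a small constant.

*Small windows, $\lambda\ge\Lambda/(1-\varepsilon)$.* By (12) and (13), $\rho\le e_sH(\lambda)/(1-\lambda^{-2})$. If $n\to\infty$, (15) makes $H(\lambda)$ exponentially small in $n$. If $n$ is constant, then $H(\lambda)\sim(\lambda/\Lambda)^{2\alpha-2n}$, while $e_s$ is bounded and tends to $1$ for bounded $\lambda/\Lambda$. In both cases $\rho<1$.

*Intermediate windows, $\lambda_0\le\lambda\le\Lambda/(1+\varepsilon)$.* Here $y\to\infty$ uniformly, so $e_s\to1$.

Suppose first that $n$ is constant. For $\lambda\le2$, (6) bounds $R$ below, so $\rho\to\infty$. For $\lambda>2$ the function $H$ is decreasing, and (12) and (13) give

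$$\rho\ge(1-o(1))H(\lambda)\ge(1-o(1))(1+\varepsilon)^{2n-2\alpha}>1 .$$

Suppose now that $n\to\infty$. For $\lambda\le1-\varepsilon/4$, (11) bounds $R$ below, so $\rho\to\infty$. Otherwise put $\tilde\lambda=\max(\lambda,1)$. Then $\Lambda/\tilde\lambda\ge1+\varepsilon/2$ and $H(\Lambda)=1$. By (15), $\ln H(\tilde\lambda)$ exceeds a positive multiple of $n$.

We also have $\rho\ge H(\tilde\lambda)e^{-o(n)}$. For $\lambda>1$ this follows from (12) and (13). For $\lambda\le1$, apply them at the largest integer below $s_2$, and use that $s^{1/2}R$ increases by Theorem 2. So again $\rho>1$.

**Moderate trends.** Let instead $\sigma\to0$ and $S\to S_0\in(0,\infty)$. Put $\Omega(\lambda)=\lambda^{2\alpha}R_n^\infty(n/\lambda)$ if $n$ is constant, and $\Omega(\lambda)=\lambda^{2\alpha}w$ if $n\to\infty$. By (6) or (14), $\rho-S_0\Omega\to0$ uniformly on compact subintervals of $0<\lambda<\infty$. Both terms are $O(\min(\lambda^{2\alpha},\lambda^{2\alpha-2}))$, so the convergence is uniform over all windows. Finally, $\lambda^{2\alpha}w$ is largest at $\lambda^2=2\alpha/(2\alpha+1)$. We have proved the following.

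**Theorem 4.** *(a) If $S\to\infty$ and $\sigma\Lambda\to0$, then, however the order varies,*

$$s_1\sim s_2/\Lambda,\qquad s_3\sim s_2\,S^{1/2\alpha}.$$

*For each $\varepsilon>0$, eventually $\rho>1$ on the whole range $(1+\varepsilon)s_1\le s\le(1-\varepsilon)s_3$.*

*(b) Let $\sigma\to0$ and $S\to S_0\in(0,\infty)$, with $n$ constant or $n\to\infty$. Eventually the trend dominates at some window if $S_0\max\Omega>1$, and at none if $S_0\max\Omega<1$. For $n\to\infty$ the threshold is*

$$S_*=\frac{(2\alpha+1)^{\alpha+1/2}}{(2\alpha)^\alpha}.$$

*Above it, $s_2/s_1$ and $s_2/s_3$ tend to the two roots of $S_0\lambda^{2\alpha}\sqrt{1-\lambda^2}=1$.*

Part (b) answers the question of [2] for long periods. Since $C_n$ has a positive finite limit, the threshold amplitude stays finite as the order grows.

For white noise of variance $f_0$, the high-order limit is explicit at every frequency. Theorem 3 gives $f_0(y^2-1)/8y$ for the noise. With $v=y^2\sigma^2-1>0$, the limiting ratio is $A^2\sqrt v/[f_0\sigma(v+c^2)]$, which is largest at $v=c^2$. The trend therefore dominates part of the limiting curve exactly when

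$$A^2>f_0\sin\omega .$$

We now compare with the literature. The third crossover has the form $(AT)^{1/\alpha}$ given in [3,4], now with its constant for every order. For the first, if $(\ln S)/n\to\infty$, then $\Lambda\to\infty$, and $\psi=\ln2\lambda-1+O(\lambda^{-2})$ gives

$$s_1\sim\left[\frac{8C_n(2n-1)!!\,(2n+1)!!}{n^{2\alpha}A^2\sigma^{2m}}\right]^{1/(2n-2\alpha)}\propto\Big(\frac{T^m}A\Big)^{1/(m+1-\alpha)}.$$

For $m=1$ this is the law of [3,4]. For $m>1$, Eq. (16) in the arXiv version of [3] has $T$ where $T^m$ is needed.

The power law fails when $(\ln S)/2n$ tends to a finite limit $L$. In that case $\Lambda\to\psi^{-1}(L)$. At $L=0$ the first two crossovers merge, whereas the power law would give $s_1\sim(2/e)s_2$.

Finally, (11) settles the disagreement about the plateau. For $s\ge2s_2$, the relative deviation of $F_g^2$ from the smooth curve $A^2w/8\sigma^2$ is at most $6h=O(nT^2/s^2)$. Any oscillation of the phase-averaged curve therefore decays at least as fast as $s^{-2}$. The undamped oscillation of [4] does not occur.

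## IV. Conclusions

The trend leftovers in DFA are given exactly by two Gegenbauer polynomials. At high order, the surviving fraction of a frequency is exponentially small for $\lambda>1$ and close to $\sqrt{1-\lambda^2}$ for $\lambda<1$. Raising the order thus moves the crossovers of a sufficiently strong periodic trend to larger windows without removing them. Intrinsic crossovers move in the same proportion, so this shift cannot tell the two apart.

Theorem 1 holds for any single record. The statements about signals in Theorems 2–4 concern averages over realizations, phases or window positions. We have not treated the scatter of a single noisy record around those averages.
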